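\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{float,algorithm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Fmax}{F_{\max}}

\title{\bf Nonconvex Optimization along Hidden Convex Passages\\ using Simulated Tempering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
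\maketitle

\begin{abstract}
A convex function $F$ on $\R^d$ can be minimized to accuracy $\eps$ in polynomial time from an oracle $\hat F$ whose error is $O((F-\min F+\eps)/d)$ at every point.
We show that this pointwise requirement can be replaced by one on volumes alone.
Suppose that each sublevel set of $\hat F$ contains all but an inverse-polynomial fraction of the corresponding sublevel set of $F$, and has at most $M$ times its volume.
Then a point with $\hat F\le\min F+\eps$ can be found in time polynomial in $M$, $d$ and the logarithms of the other parameters.
The oracle need only be measurable. It may have exponentially many spurious wells, of any depth and shape, which hold nearly all of the volume at every level.
If polynomial dependence on the other parameters is allowed, the running time is linear in $M$, which is optimal.
These results follow from a theorem that involves no convex function: it suffices that the landscape contain an unknown chain of overlapping convex bodies, each of volume at least $1/M$ times that of a sublevel set containing it.
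The same algorithm samples and estimates volumes.
As a consequence, a convex function can be minimized from one realization of an arbitrarily dependent, discontinuous noise field whose marginals are sub-Gaussian of scale about $\eps/d$.
\end{abstract}

\section{Introduction}

Simulated annealing is usually applied to functions that have a simple overall shape and many irregularities.
A standard way to make this precise is to fix a convex function $F$ on a convex body $\K\subseteq\R^d$, with minimum value $F(x^\star)=0$, and to let the algorithm evaluate only a nonconvex approximation $\hat F$.
The question is how far $\hat F$ can be from $F$ before minimization becomes intractable.

Most answers bound the error at each point, by a constant $\beta$ or, as in Mangoubi and Vishnoi \cite{MV}, by $\alpha F(x)+\beta$.
Polynomial running time then requires $\alpha$ and $\beta/\eps$ to be roughly $1/d$.
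In this range every spurious well is about as shallow as the temperature at which the algorithm meets it.
Such models therefore exclude real traps. They also exclude a simulator that is badly wrong on some inputs.
We study a model that puts no bound on the size of the error.

\begin{definition}\label{def:oracle}
Let $M\ge1$, $\eta\ge 0$ and $\eps>0$. A measurable $\hat F:\K\to\R$ is an \emph{$(M,\eta)$-oracle} for $F$ above $\eps$ if, for every $t\ge\eps$,
\[
\vol\{\hat F\le t\}\le M\vol\{F\le t\}
\qquad\text{and}\qquad
\vol\{F\le t<\hat F\}\le\eta\vol\{F\le t\}.
\]
\end{definition}

\noindent
For example, let $G$ be any measurable function with the same distribution of values as $F$. Then $\min(F,G)$ is a $(2,0)$-oracle, whatever $G$ looks like.
Pointwise noise is also a special case. By convexity,
\begin{equation}\label{eq:growth}
\vol\{F\le st\}\le s^d\vol\{F\le t\}\qquad (s\ge1,\ t>0).
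\end{equation}
So if $|\hat F-F|\le\alpha F+\beta$ with $\alpha<1$, then $\hat F-\beta$ is an $(M,0)$-oracle for $(1+\alpha)F$ with
$M=\big(\frac{1+\alpha}{1-\alpha}(1+\frac{2\beta}{\eps})\big)^d$.
This is polynomial when $\alpha+\beta/\eps=O(\log d/d)$.

\begin{problem}\label{prob}
Given a membership oracle for $\K$ and an $(M,\eta)$-oracle $\hat F$ above $\eps$ for an unknown convex $F$ with $F(x^\star)=0$, find $\hat x\in\K$ with $\hat F(\hat x)\le\eps$.
\end{problem}

\noindent
Applegate and Kannan \cite{AK} sampled from uniformly bounded perturbations of log-concave densities.
Belloni, Liang, Narayanan and Rakhlin \cite{BLNR} and Zhang, Liang and Charikar \cite{ZLC} minimized $F$ under additive noise of order $\eps/d$, and \cite{MV} added multiplicative noise of order $1/d$.
The additive threshold cannot be improved in general, up to logarithms \cite{SV,RL}; see \cite{PPTG,LDTODG} for other function classes.
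De, Khanna, Li and Nikpey \cite{DKLN} allow arbitrary errors on a set of bounded total volume. For smooth, strongly convex $F$ they locate $x^\star$ up to a distance determined by that volume.
In Definition~\ref{def:oracle} the spurious volume may exceed the true volume at every scale.

Other work goes beyond convexity by assuming that the whole target is well behaved.
The assumptions include star-shapedness \cite{CDV}, isoperimetry with volume growth \cite{VW}, a mixture structure \cite{GLR}, and a small transport cost of the annealing path \cite{GTC,HJLWZ}.
The weak Poincar\'e inequalities of Huang, Mohanty, Rajaraman and Wu \cite{HMRW} allow traps, provided that their mass, summed over all temperatures, is small.

The closest work in spirit is the backtracking walk of Sinclair and Jerrum \cite{SJ} and its analysis under average-case errors by Rohatgi et al.\ \cite{VGB}.
That walk moves on a known tree and is given estimates of the masses of subtrees.
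In Problem~\ref{prob} the algorithm knows neither the volumes of the levels nor the directions and scales on which it should move.
The usual ways of learning both rely on sampling each level, and a sublevel set of $\hat F$ may be impossible to sample efficiently.

\subsection{Our contributions}

We solve Problem~\ref{prob} in time polynomial in $M$. Assume that $B(0,r)\subseteq\K\subseteq B(0,R)$ and $F\le\Fmax$.

\begin{theorem}\label{thm:informal}{\bf [Informal; see Section~\ref{sec:statement}]}
Let $X=R\Fmax/(r\eps)$. If $\eta$ is below an inverse polynomial that does not depend on $M$, then Problem~\ref{prob} can be solved in time
\[
\tilde O(M^4)\cdot\poly(d,\log X),\qquad\text{and also in time}\qquad M\cdot\poly(d,X).
\]
The output also satisfies $F(\hat x)\le\eps$ with probability at least $1/(2M)$.
Every algorithm needs $\Omega(M)$ queries, for $M\le 2^d$, even if $\eta=0$ and $X=O(\sqrt d)$.
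\end{theorem}

\noindent
Thus the algorithm pays for the spurious volume once, although it meets that volume at each of about $d\log X$ scales.

The main theorem, Theorem~\ref{thm:main}, is more general in two ways.
First, it needs only a \emph{convex passage}: a sequence of overlapping convex bodies that leads to the target, each lying in some sublevel set of $\hat F$ and having at least a $1/M$ fraction of its volume.
The bodies need not be nested and the levels need not decrease, so a passage may follow a curved valley or climb over a barrier.
Nothing is assumed about the shape of the rest of the landscape.
Second, the algorithm samples from the target and estimates its volume, with an error that depends only on the spurious volume at the target level.

We give two further consequences.
Corollary~\ref{cor:random} minimizes $F$ itself under additive and multiplicative random noise with sub-Gaussian marginals, with no independence or continuity.
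Corollary~\ref{cor:gibbs} shows that log-concave sampling and integration tolerate a polynomial amount of added mass at every intermediate temperature.

We do not determine the best possible $\eta$.
Our bound on it is a small inverse polynomial.
Theorem~\ref{thm:lower} shows that removed volume is more harmful than added volume: if the oracle is only required to retain an $o(1)$ fraction of each sublevel set, then superpolynomially many queries are needed.
The case of a small constant $\eta$ remains open, as does the question whether linear dependence on $M$ and logarithmic dependence on $X$ can be had together.
The degrees of our polynomials are large and have not been optimized.

\subsection{On the assumption that $F(x^\star)=0$}\label{sec:shift}

Suppose that $F(x^\star)$ is unknown and that the inequalities of Definition~\ref{def:oracle} hold for $t\ge F(x^\star)+\eps$.
For every guess $b\ge F(x^\star)$, the function $\hat F-b$ is an $(M,\eta)$-oracle above $\eps$ for $\max(F-b,0)$.
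So the algorithm finds a point with $\hat F\le b+\eps$, and this outcome can be checked.
Bisection on $b$ gives a point with $\hat F\le F(x^\star)+2\eps$ after logarithmically many runs.

\subsection{Short summary of techniques}

The algorithm is a form of simulated tempering \cite{MP} on sublevel sets, as in diffusive nested sampling \cite{BPC}.
It lowers the weight of a level that is visited too often, following Wang and Landau \cite{WL}.
It moves along differences of earlier samples, as in differential evolution \cite{tB}.

The resulting chain need not mix, and it need not be irreducible.
We analyze its excursions from a root state by means of effective resistance \cite{CRRST}.
A resistance is bounded by exhibiting one good flow, and adding states to the chain cannot spoil a flow. This is why the shape of the spurious region plays no role.
We build the flow from McCann's displacement interpolation \cite{McC}.
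The two remaining tasks are to learn the weights and to learn the directions of motion, in both cases without being able to sample a level or to recognize a point of the passage.

\subsection{Organization of the rest of the paper}

Section~\ref{sec:overview} explains the proof informally.
Section~\ref{sec:prelim} defines passages and lists the known results that we use.
Section~\ref{sec:contribution} states the algorithm and the results, and Section~\ref{sec:proofs} proves them.

\section{Overview of Our Contributions}\label{sec:overview}

\paragraph{The model and the problem.}
We are given membership oracles for sets $L_0,\dots,L_J$, which we call levels. The set $L_0$ is a cube, and the goal is to reach $L_J$.
Hidden in the levels is a passage $C_0,\dots,C_m$.
A chain that only cools may enter a dead end with constant probability at each level, and then it survives with exponentially small probability.
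So the chain must be able to go back.

\paragraph{Our algorithm.}
A state is a pair $(j,x)$ with $x\in L_j$, and level $j$ carries a weight $w_j$. There is also a root, attached to $L_0$.
Write $|\cdot|$ for volume.
An excursion from the root spends expected time at most $w_j|L_j|$ on level $j$, so small weights keep excursions short.
On the other hand, a body $C\subseteq L_j$ has resistance proportional to $1/(w_j|C|)$, so large weights help excursions to get through.
The choice $w_j=1/|L_j|$ would give polynomial length and resistance $M\cdot\poly$.

\paragraph{Learning the weights.}
We cannot estimate $|L_j|$, since most of $L_j$ may be out of reach.
Instead we start with exponentially large weights.
Whenever a level receives far more visits than the root, we halve its weight and restart from the root.
Such an excess is evidence that $w_j|L_j|\ge2$, so the weight stays above $1/|L_j|$.
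Each level is compared with the root directly, and errors do not multiply from one level to the next.

\paragraph{Bounding the resistance.}
We transport a uniform point of $C_{i-1}\cap C_i$ to a uniform point of $C_i\cap C_{i+1}$ along a segment, in such a way that its density stays $O(1/|C_i|)$.
After a small random perturbation, the segment becomes a polynomially long sequence of legal moves.
A bounded density also means that the path rarely meets the $\eta$ fraction of $C_i$ that is missing from the level.
The resistance bound controls the second moment of the time that an excursion spends in the passage. Hence polynomially many excursions visit any given part of the passage at nearly the stationary rate.

\paragraph{Rounding the bodies.}
The bodies may be exponentially thin in unknown directions.
The empirical covariance of our samples is of no use, because only a $1/M$ fraction of them need lie in the body of interest.
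We therefore allow moves along \emph{all} differences of samples.
Some $d$ of the differences describe the shape of the body up to a factor $\poly(d)$, and the flow uses only these. The algorithm never needs to identify them.
The number of samples needed does not depend on the number of directions already in use, so the cost does not compound along the passage.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $Q=[-R,R]^d$. All sets and functions are Borel.
We write $|S|=\vol(S)/\vol(Q)$, and densities and integrals on $\R^d$ refer to this normalized measure.
The cardinality of a finite set $V$ is $\#V$.
A convex body is a compact convex set with nonempty interior.
Its width $\omega_C(u)$ in a unit direction $u$ equals the support function of $C-C$ at $u$.
Running time counts oracle calls, real arithmetic operations and draws of uniform random numbers.

\subsection{Assumptions on the landscape}
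We have membership oracles for \emph{levels} $L_0=Q$ and $L_1,\dots,L_J\subseteq Q$, where $J\ge1$.

\begin{definition}\label{def:passage}({\bf Convex passage})
An \emph{$(M,\eta)$-passage of length $m$} consists of convex bodies $C_0,\dots,C_m\subseteq Q$ and indices $j_0,\dots,j_m$, with $C_0=Q$, $j_0=0$ and $j_m=J$, such that for $1\le i\le m$,
\[
|C_{i-1}\cap C_i|\ge\tfrac14\max(|C_{i-1}|,|C_i|),\qquad
|L_{j_i}|\le M|C_i|,\qquad
|C_i\setminus L_{j_i}|\le\eta|C_i|.
\]
Its \emph{destination} is $U=\bigcup_{i:\,j_i=J}C_i$.
\end{definition}

\noindent
The algorithm knows upper bounds $M$ and $m$, and nothing else about the passage. Note that $|C_i|\ge4^{-m}$.
Several passages can be merged into one by retracing them, so $U$ may be disconnected.

\begin{definition}\label{def:adapted}
Let $\kappa\ge1$. A finite set $V\subseteq\R^d$ is \emph{$\kappa$-adapted} to a convex body $C$ if it contains vectors $v_1,\dots,v_d$ whose parallelepiped $\Pi=\sum_l[-v_l,v_l]$ satisfies
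$\kappa^{-1}\Pi\subseteq C-C\subseteq\kappa\Pi$.
\end{definition}

\subsection{Known results}

\begin{lemma}\label{lem:geom}
Let $D\subseteq C$ be convex bodies.
\begin{enumerate}
\item A slab with unit normal $u$ and thickness $a\,\omega_C(u)$ contains at most a $da$ fraction of the volume of $C$.
\item If $|D|\ge|C|/4$, then $C-C\subseteq4d(D-D)$.
\item If $z$ is the centroid of $D$, then $D-D\subseteq(d+1)(D-z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a section of $C$ orthogonal to $u$ has area $\sigma$, the two cones that join it to the extreme points of $C$ in direction $\pm u$ have total volume $\sigma\omega_C(u)/d$. This proves (1).
It follows that $\omega_D\ge\omega_C/(4d)$ in (2).
Part (3) follows from the classical inclusion $-(D-z)\subseteq d(D-z)$.
\end{proof}

\begin{theorem}\label{thm:mccann}({\bf Displacement interpolation} \cite{McC})
Let $E,E'$ be convex bodies with $|E|,|E'|\ge v$, and let $X$ be uniform on $E$.
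There is a map $T$ such that $T(X)$ is uniform on $E'$ and, for every $t\in[0,1]$, the point $(1-t)X+tT(X)$ has a density bounded by $1/v$.
\end{theorem}

\noindent
Here $T$ is the Brenier map. McCann shows that $\int f_t^p$ is convex in $t$ for $p>1$, where $f_t$ is the density of the interpolant. The stated bound follows by letting $p\to\infty$.

\begin{theorem}\label{thm:net}({\bf Random nets} \cite{BEHW})
Let $\mathcal S$ be a family of sets of VC dimension at most $\nu$, and let $p,\delta\in(0,1/2]$.
With probability at least $1-\delta$, a sample of $O\big(p^{-1}(\nu\log\frac1p+\log\frac1\delta)\big)$ independent points from a distribution meets every member of $\mathcal S$ that has probability at least $p$.
\end{theorem}

\section{Our Contribution}\label{sec:contribution}

\subsection{Our Algorithm}

Fix a finite set of directions $V\subseteq\R^d$ and positive weights $w_0=1,w_1,\dots,w_J$.
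The state space consists of a root $o$ and of $\Omega=\{(j,x):0\le j\le J,\ x\in L_j\}$.

\begin{algorithm}[H]
\caption{One step of the tempering chain}\label{alg:step}
From $o$: with probability $1/3$ move to $(0,x)$, where $x$ is uniform on $Q$. Otherwise stay.

From $(j,x)$: choose one of the following three moves uniformly, and stay if it is not carried out.
\begin{enumerate}
\item Draw $v\in V$ and $s\in[-1,1]$ uniformly. If $x+sv\in L_j$, move to $(j,x+sv)$.
\item Draw $j'\in\{0,\dots,J\}$ uniformly. If $x\in L_{j'}$, move to $(j',x)$ with probability $\min(1,w_{j'}/w_j)$.
\item If $j=0$, move to $o$.
\end{enumerate}
\end{algorithm}

\noindent
An \emph{excursion} starts at $o$ and ends at the first positive time at which the chain is at $o$.
Every time step spent in a state $(j,x)$ counts as a \emph{visit} to level $j$ at $x$.
Given $\delta\in(0,1/4]$ and $\kappa\ge1$, set
\begin{gather*}
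\theta=\frac{\delta}{32m},\qquad
\rho=\frac{\theta}{8d^3\kappa},\qquad
n=\Big\lceil\frac{2d\kappa}{\rho}\Big\rceil,\qquad
\ell=(m+1)d(n+3),\\
\Res=\frac{288\,\ell^2M(J+1)\,\#V}{\rho},\qquad
A=2mJ+1,\qquad
\Lambda=\Big\lceil\frac{2A(J+1)}{\theta}\Big\rceil,\\
k=\Big\lceil\frac2\theta\ln\frac{A(J+1)}{\theta}\Big\rceil,\qquad
N=\Big\lceil\frac{2Ak\Res}{\theta^3}\Big\rceil.
\end{gather*}
Only $\Res$ and $N$ depend on $M$ and on the current set $V$.

\begin{algorithm}[H]
\caption{A sweep with directions $V$}\label{alg:sweep}
\begin{enumerate}
\item Set $w_0=1$ and $w_1=\dots=w_J=4^m$.
\item Make an \emph{attempt}: run $k$ blocks, each of $N$ independent excursions. Interrupt the attempt as soon as some level $j$ has had more than $\Lambda kN$ visits in it.
\item If level $j$ caused an interruption and $w_j>1$, halve $w_j$ and go to Step 2. If it caused one and $w_j=1$, return $(\bot,0)$ for every level.
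\item Otherwise, for each level $j$, take a block with the fewest visits to level $j$. Let $\hat v_j$ be the number of these visits divided by $Nw_j$. Let $x_j$ be the location of one of them, chosen uniformly, or $\bot$ if there is none.
\end{enumerate}
\textbf{output:} $(x_j,\hat v_j)$ for $0\le j\le J$.
\end{algorithm}

\noindent
Each weight is halved at most $2m$ times, so there are at most $A$ attempts. A sweep therefore always stops within
\begin{equation}\label{eq:cost}
O(AJ\Lambda kN)=M\cdot\#V\cdot\poly(d,m,J,\kappa,1/\delta)
\end{equation}
steps. Let $n_0=\lceil c_0M(d\ln(4M)+\ln(2m/\delta))\rceil$, where $c_0$ is a sufficiently large absolute constant.

\begin{algorithm}[H]
\caption{Tempering with learned directions}\label{alg:main}
\begin{enumerate}
\item Set $V=\{2Re_1,\dots,2Re_d\}$.
\item Repeat $m-1$ times: run $n_0$ independent sweeps with the current $V$; then add to $V$ all differences of two points that these sweeps returned for the same level.
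\item Run one more sweep.
\end{enumerate}
\textbf{output:} $(\hat x,\hat v)=(x_J,\hat v_J)$ from the last sweep.
\end{algorithm}

\subsection{Statement of Our Main Theorem}\label{sec:statement}

\begin{theorem}\label{thm:main}({\bf Main Theorem})
Let $\delta\in(0,1/4]$ and $\kappa=8d^2$. Suppose that the levels have an $(M,\eta)$-passage of length $m$ with destination $U$, where
\begin{equation}\label{eq:eta}
\eta\le\frac{\delta^2}{10^6\,m^3d^5\kappa^2}.
\end{equation}
Then Algorithm~\ref{alg:main} runs in time $M^4\log^3(2M)\cdot\poly(d,m,J,1/\delta)$, and its output satisfies the following.
\begin{enumerate}
\item[(a)] With probability at least $1-\delta$, we have $\hat x\in L_J$ and $(1-\delta)|U|\le\hat v\le(1+\delta)|L_J|$.
\item[(b)] For every $S\subseteq U$, $\ \PP(\hat x\in S)\ge(1-\delta)(|S|-\delta|U|)/|L_J|$.
\item[(c)] For every $S\subseteq Q$, $\ \PP(\hat x\in S)\le\delta+2Ak|S|/|U|$.
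\end{enumerate}
If every $C_i$ contains a ball of radius $r_0$, one may instead take $\kappa=\sqrt d\,R/r_0$, in the algorithm and in \eqref{eq:eta}, and omit Step 2. Then (a)--(c) hold, and the running time is $M\cdot\poly(d,m,J,R/r_0,1/\delta)$.
\end{theorem}

\noindent
If $\eta=0$, part (b) implies that the law of $\hat x$ is within total variation distance
\begin{equation}\label{eq:tv}
1-|U|/|L_J|+2\delta
\end{equation}
of the uniform distribution on $L_J$. The other levels affect only the running time.

In the corollaries, $\K$ is a convex body with a membership oracle, $B(0,r)\subseteq\K\subseteq B(0,R)$, and $F:\K\to[0,\Fmax]$ is continuous and convex with minimum $0$.
We let $0<\eps\le\Fmax$ and $\delta\in(0,1/4]$. In the first two,
$m=J=O\big(d\log\frac{2dR\Fmax}{r\eps}\big)$; the levels are listed in Section~\ref{sec:cors}.

\begin{corollary}\label{cor:opt}({\bf Oracles that are accurate only in volume})
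Let $\hat F$ be an $(M,\eta)$-oracle for $F$ above $\eps$. If \eqref{eq:eta} holds with $\kappa=8d^2$, then in time $M^4\log^3(2M)\poly(d,J,1/\delta)$ one can compute $\hat x$ with
\[
\PP(\hat F(\hat x)\le\eps)\ge1-\delta
\qquad\text{and}\qquad
\PP(F(\hat x)\le\eps)\ge\frac1{2M}.
\]
If \eqref{eq:eta} holds with $\kappa=\sqrt dR\Fmax/(r\eps)$, the same can be done in time $M\poly(d,\kappa,1/\delta)$.
\end{corollary}

\begin{corollary}\label{cor:random}({\bf Unbounded random noise})
Let $\hat F=e^{\psi}F+\varphi$, where $\psi$ and $\varphi$ are jointly measurable random fields such that, for all $x\in\K$ and $s\ge0$,
\[
\PP(|\psi(x)|>s\gamma)\le2e^{-s^2/2}
\qquad\text{and}\qquad
\PP(|\varphi(x)|>s\gamma\eps)\le2e^{-s^2/2}.
\]
Assume $0<\gamma\le c/\sqrt{d+\ln(J/\delta)}$, where $c$ is a small absolute constant.
From a single realization of $\hat F$ one can compute, in time $e^{O(\gamma^2d^2)}\poly(d,J,1/\delta)$, a point that satisfies $F(\hat x)\le3\eps$ with probability at least $1-5\delta$.
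\end{corollary}

\noindent
The time is polynomial for $\gamma=O(\sqrt{\log d}/d)$, even if the noise is almost surely unbounded on every ball.
By Hoeffding's inequality, the corollary covers the empirical risk of $O((d^2+\ln(J/\delta))/\eps^2)$ independent measurable losses with values in $[0,1]$, whenever the population risk is convex.
If the optimal risk is unknown, one applies it to $\max(\hat F-b,0)$ for $b=\eps,2\eps,\dots$ and compares the outputs on held-out samples.

\begin{corollary}\label{cor:gibbs}({\bf Contaminated log-concave distributions})
Let $0\le\hat F\le F$, and put $Z(\xi)=\int_\K e^{-\xi F}$ and $\hat Z(\xi)=\int_\K e^{-\xi\hat F}$.
Suppose that $\hat Z(\xi)\le MZ(\xi)$ for all $\xi\in[0,1]$.
In time $\poly(M,d,\Fmax,\log(R/r),1/\delta)$ one can compute a number that lies in $[(1-2\delta)Z(1),(1+\delta)\hat Z(1)]$ with probability at least $1-\delta$,
and a point whose law is within total variation distance $1-Z(1)/\hat Z(1)+O(\delta)$ of the density $e^{-\hat F}/\hat Z(1)$.
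\end{corollary}

\begin{theorem}\label{thm:lower}({\bf Lower bounds})
Let $1\le p<d$ be an integer. Consider Problem~\ref{prob} on a cube, with $\eps=1/2$ and $\Fmax=2$.
In the worst case, a randomized algorithm that makes $T$ queries succeeds with probability
\begin{enumerate}
\item[(i)] at most $(T+1)/M$, if $M=2^p$ and $\eta=0$;
\item[(ii)] at most $(T+1)/\binom dp$, if $M=1$ and $\eta=1-2^{-p}$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:exc}--\ref{sec:mainproof} we fix a passage that satisfies \eqref{eq:eta}.
Since $n+3\le20d^4\kappa^2/\theta$, we have $\ell\le40md^5\kappa^2/\theta$. Hence \eqref{eq:eta} gives
\begin{equation}\label{eq:etaell}
24\eta\ell\le\theta.
\end{equation}

\subsection{Excursions and the Dirichlet form}\label{sec:exc}

Let $\mu$ be the finite measure with mass $1$ at $o$ and density $w_j$ on level $j$.
Each of the three moves is reversible with respect to $\mu$. Let $P$ be the transition kernel.
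For a bounded function $\phi$, the Dirichlet form $\Dir(\phi)=\frac12\iint(\phi(a)-\phi(b))^2\mu(da)P(a,db)$ equals
\begin{align}
\Dir(\phi)={}&\sum_{j}\sum_{v\in V}\frac{w_j}{12\,\#V}\int_{-1}^1\int_{L_j\cap(L_j-sv)}\big(\phi(j,x+sv)-\phi(j,x)\big)^2dx\,ds\notag\\
&+\sum_{j<j'}\frac{\min(w_j,w_{j'})}{3(J+1)}\int_{L_j\cap L_{j'}}\big(\phi(j,x)-\phi(j',x)\big)^2dx
+\frac13\int_Q\big(\phi(0,x)-\phi(o)\big)^2dx.\label{eq:dir}
\end{align}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega,\mu)$.

\begin{lemma}\label{lem:exc}({\bf Moments of an excursion})
Let $g\ge0$ be a bounded function on $\Omega$, and let $Y$ be the sum of $g$ over the visits of one excursion.
\begin{enumerate}
\item $\E Y\le\langle g,1\rangle$. In particular, excursions end almost surely, and the expected number of visits to level $j$ at points of a set $S$ is at most $w_j|S|$.
\item Suppose that $\langle g,\phi\rangle^2\le\Res\,\Dir(\phi)$ for every bounded $\phi$ with $\phi(o)=0$. Then $\E Y=\langle g,1\rangle$ and $\E Y^2\le2\Res$.
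\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be the kernel on $\Omega$ of the chain killed at $o$.
It is self-adjoint, and $\Dir(\phi)=\langle\phi,(I-P_0)\phi\rangle$ whenever $\phi(o)=0$.
Put $f(a)=P(a,\{o\})$, so that $f=1-P_01$.
By reversibility, the law of the state at time $t+1$, on the event that the excursion has not ended, has $\mu$-density $P_0^tf$.
The function $H=\sum_{t\ge0}P_0^tf$ is the probability of ever reaching $o$, so $0\le H\le1$.
Thus $\E Y=\langle g,H\rangle\le\langle g,1\rangle$, which is (1).

For (2), we have $P_0(1-H)=(1-f)-(H-f)=1-H$.
So $1-H$, extended by $0$ at $o$, has zero Dirichlet form. The hypothesis gives $\langle g,1-H\rangle=0$, that is, $\E Y=\langle g,1\rangle$.
By the Markov property,
\[
\E Y^2\le2\sum_{t,s\ge0}\langle P_0^tf,\;g\,P_0^sg\rangle\le2\sum_{s\ge0}\langle g,P_0^sg\rangle.
\]
For $0<z<1$ let $\phi_z=\sum_{s\ge0}z^sP_0^sg$, with $\phi_z(o)=0$. This function is bounded and nonnegative, so
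\[
\Dir(\phi_z)\le\langle\phi_z,(I-zP_0)\phi_z\rangle=\langle g,\phi_z\rangle.
\]
The hypothesis now gives $\langle g,\phi_z\rangle\le\Res$. Let $z\uparrow1$.
\end{proof}

\subsection{Bounding the resistance of a passage}

Call the weights \emph{admissible} if $w_{j_i}|C_i|\ge1/M$ for $0\le i\le m$.

\begin{lemma}\label{lem:flow}({\bf A flow through the passage})
Suppose that the weights are admissible and that $V$ is $\kappa$-adapted to each of $C_0,\dots,C_h$. Let $S\subseteq C_h$.
There is a function $g$ on $\Omega$, vanishing outside $\{j_h\}\times S$, such that
\[
0\le g\le\frac1{(1-\theta)w_{j_h}|C_h|},\qquad
\langle g,1\rangle\ge\frac{|S|}{|C_h|}-2\theta,
\]
and $\langle g,\phi\rangle^2\le\Res\,\Dir(\phi)$ for every bounded $\phi$ with $\phi(o)=0$.
\end{lemma}

\begin{proof}
We construct a random path from $o$ to $\{j_h\}\times C_h$.

\emph{Step 1: the overlaps.}
Let $D_0=C_0$, let $D_i=C_{i-1}\cap C_i$ for $1\le i\le h$, and let $D_{h+1}=C_h$.
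Let $E_i$ be $D_i$ shrunk about its centroid by the factor $1-\theta/d$, so that $|E_i|\ge(1-\theta)|D_i|$.
Both $D_i$ and $D_{i+1}$ lie in $C_i$ and have at least a quarter of its volume. Hence
\begin{equation}\label{eq:Evol}
|E_i|,\ |E_{i+1}|\ge|C_i|/8.
\end{equation}
Fix vectors of $V$ as in Definition~\ref{def:adapted} for $C_i$, with parallelepiped $\Pi_i$.
If $D\in\{D_i,D_{i+1}\}$ has centroid $z$, then Lemma~\ref{lem:geom} gives
\[
\rho\Pi_i\subseteq\frac{\theta}{8d^3}(C_i-C_i)\subseteq\frac{\theta}{2d^2}(D-D)\subseteq\frac\theta d(D-z).
\]
So $E_i+\rho\Pi_i\subseteq D_i$ and $E_{i+1}+\rho\Pi_i\subseteq D_{i+1}$. By convexity,
\begin{equation}\label{eq:room}
\operatorname{conv}(E_i\cup E_{i+1})+\rho\Pi_i\subseteq C_i.
\end{equation}

\emph{Step 2: transport.}
Let $X_0$ be uniform on $E_0$, and let $X_{i+1}=T_i(X_i)$, where $T_i$ is the map of Theorem~\ref{thm:mccann} from $E_i$ to $E_{i+1}$.
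For $0\le a\le n$ put $X_{i,a}=X_i+\frac an(X_{i+1}-X_i)$.
By \eqref{eq:Evol}, $X_{i,a}$ has density at most $8/|C_i|$. Moreover,
\begin{equation}\label{eq:short}
X_{i,a+1}-X_{i,a}\in\frac\kappa n\Pi_i\subseteq\frac{\rho}{2d}\Pi_i.
\end{equation}

\emph{Step 3: moves inside $C_i$.}
Let $\zeta_0,\dots,\zeta_n$ be uniform on $\frac\rho2\Pi_i$, independent of each other and of $X_0$. Put $W_a=X_{i,a}+\zeta_a$.
On level $j_i$ the path passes through
\[
X_i,\ W_0,\ W_1,\ \dots,\ W_n,\ X_{i+1}.
\]
Each of these $n+2$ legs consists of $d$ edges, which change one coordinate at a time in the basis that defines $\Pi_i$.
We claim the following.
\begin{itemize}
\item Every vertex lies in $C_i$ and has density at most $24/|C_i|$.
\item Every edge is an unordered pair $\{x,x+sv\}$, where $v\in V$ is deterministic, $|s|\le1$, and $(x,s)$ has joint density at most $24/(\rho|C_i|)$.
\end{itemize}
Consider the vertex $x$ that takes its first $l$ coordinates from $W_{a+1}$ and the others from $W_a$.
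Given $X_0$, it is uniform on a translate of $\frac\rho2\Pi_i$.
By \eqref{eq:short} this translate lies in $X_{i,a}+(1+\frac1d)\frac\rho2\Pi_i$, which lies in $C_i$ by \eqref{eq:room}.
Hence the law of $x$ is at most $(1+\frac1d)^d\le3$ times the law of $X_{i,a}$ plus an independent uniform point of $(1+\frac1d)\frac\rho2\Pi_i$.
Adding an independent vector does not increase a bound on the density, so $x$ has density at most $24/|C_i|$.

The next edge changes coordinate $l+1$ by an amount $s$ with $|s|\le\frac32\rho\le1$.
Coordinate $l+1$ of $\zeta_{a+1}$ is uniform on an interval of length $\rho$ and is independent of $(X_0,\zeta_a,x)$.
So the conditional density of $s$ given $x$ is at most $1/\rho$.

On the first leg, a vertex is $X_i$ plus the first $l$ coordinates of $\zeta_0$, and $s$ is the next coordinate of $\zeta_0$. Both bounds follow from independence.
We take the last leg to be the reverse of such a leg from $X_{i+1}$ to $W_n$. This proves the claim.

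\emph{Step 4: the whole path.}
The path begins with the edge from $o$ to $(0,X_0)$; here $X_0$ has density at most $2$.
If $j_{i-1}\ne j_i$, it uses the edge from $(j_{i-1},X_i)$ to $(j_i,X_i)$.
By \eqref{eq:Evol} and admissibility, $X_i$ has density at most
\[
8/\max(|C_{i-1}|,|C_i|)\le8M\min(w_{j_{i-1}},w_{j_i}).
\]
The path ends at $(j_h,X_{h+1})$. Its number of edges is deterministic and at most $\ell$.

Let $\mathcal G$ be the event that $X_{h+1}\in S$ and that every vertex other than $o$ belongs to $\Omega$.
A vertex in $C_i$ lies outside $L_{j_i}$ with probability at most $24\eta$.
Also $\PP(X_{h+1}\in S)\ge|S\cap E_{h+1}|/|C_h|\ge|S|/|C_h|-\theta$.
By \eqref{eq:etaell}, $\PP(\mathcal G)\ge|S|/|C_h|-2\theta$.
Let $g$ be the $\mu$-density of the law of the endpoint restricted to $\mathcal G$.
Since $X_{h+1}$ is uniform on $E_{h+1}$, the function $g$ has the stated support, upper bound and integral.

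\emph{Step 5: the energy.}
Let $\Delta_e\phi$ be the increment of $\phi$ along the $e$-th edge.
By admissibility, the joint density in Step 3 is at most $24Mw_{j_i}/\rho$.
Comparing the densities in Steps 3 and 4 with the three terms of \eqref{eq:dir} gives
\[
\E\big[\mathbf 1_{\mathcal G}(\Delta_e\phi)^2\big]\le\max\Big(\frac{288M\,\#V}{\rho},\ 24M(J+1),\ 6\Big)\Dir(\phi)\le\frac{\Res}{\ell^2}\,\Dir(\phi).
\]
If $\phi(o)=0$, the increments telescope, and $\langle g,\phi\rangle=\sum_e\E[\mathbf 1_{\mathcal G}\Delta_e\phi]$.
By Cauchy--Schwarz, $|\langle g,\phi\rangle|\le\sqrt{\Res\,\Dir(\phi)}$.
\end{proof}

\begin{lemma}\label{lem:block}({\bf Visits in one block})
Under the assumptions of Lemma~\ref{lem:flow}, with probability at least $1-\theta/(Ak)$, a block makes at least
$Nw_{j_h}(|S|-4\theta|C_h|)$ visits to level $j_h$ at points of $S$.
\end{lemma}

\begin{proof}
Let $\sigma=|S|/|C_h|$, and take $g$ from Lemma~\ref{lem:flow}.
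By Lemma~\ref{lem:exc}, the sum of $g$ over the block has mean at least $N(\sigma-2\theta)$ and variance at most $2N\Res$.
By Chebyshev's inequality it is at least $N(\sigma-3\theta)$, except with probability $2\Res/(\theta^2N)\le\theta/(Ak)$.
Divide by the upper bound on $g$, and use $(1-\theta)(\sigma-3\theta)\ge\sigma-4\theta$.
\end{proof}

\subsection{Learning the weights}

\begin{proposition}\label{prop:sweep}({\bf One sweep})
Suppose that $V$ is $\kappa$-adapted to each of $C_0,\dots,C_h$.
Let $I\subseteq\{0,\dots,h\}$ consist of $q$ indices, $1\le q\le m$, that all have the same level $j_i=j$. Put $U_I=\bigcup_{i\in I}C_i$.
Then the output of a sweep satisfies the following.
\begin{enumerate}
\item[(a)] With probability at least $1-3q\theta$, we have $x_j\in L_j$ and $(1-4q\theta)|U_I|\le\hat v_j\le(1+\theta)|L_j|$.
\item[(b)] For $S\subseteq U_I$, $\ \PP(x_j\in S)\ge(1-4q\theta)(|S|-4q\theta|U_I|)/|L_j|$.
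\item[(c)] For $S\subseteq Q$, $\ \PP(x_j\in S)\le3q\theta+2Ak|S|/|U_I|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the analysis, complete every interrupted attempt with additional randomness.
Given the earlier attempts, the weights of an attempt are fixed and its $kN$ excursions are independent.
Fix $S\subseteq U_I$ and partition it into sets $S_i\subseteq C_i$, $i\in I$. We exclude three events.

\emph{First, some level $j'$ with $w_{j'}|L_{j'}|<2$ causes an interruption.}
By Lemma~\ref{lem:exc}(1) and Markov's inequality, this has probability at most $A(J+1)\cdot2/\Lambda\le\theta$.
Suppose that it does not happen. A level of weight $1$ then causes no interruption, so the sweep reaches Step 4.
Moreover, at all times each level $j'$ satisfies $w_{j'}=4^m$ or $w_{j'}|L_{j'}|\ge1$.
Since $|C_i|\ge4^{-m}$ and $|C_i|\ge|L_{j_i}|/M$, the weights are admissible in every attempt.

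\emph{Second, in some attempt every block makes more than $(1+\theta)Nw_j|L_j|$ visits to level $j$.}
By Markov's inequality and the independence of the blocks, this has probability at most $A(1+\theta)^{-k}\le\theta$.

\emph{Third, in some attempt with admissible weights, some block violates the conclusion of Lemma~\ref{lem:block} for some $S_i$.}
This has probability at most $q\theta$.

Let $\mathcal G_S$ be the event that none of these occurs, so that $\PP(\mathcal G_S)\ge1-3q\theta$.
On $\mathcal G_S$, the block selected for level $j$ makes at most $(1+\theta)Nw_j|L_j|$ visits to that level, and at least $Nw_j(|S|-4q\theta|U_I|)$ of them are in $S$.
Taking $S=U_I$ gives (a), since $4q\theta<1/2$.
Part (b) follows from $(1-3q\theta)/(1+\theta)\ge1-4q\theta$.

For (c), let $S\subseteq Q$. On $\mathcal G_{U_I}$, the selected block makes at least $Nw_j|U_I|/2$ visits to level $j$.
So on this event the conditional probability that $x_j\in S$, given all the excursions, is at most
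\[
\sum_{\text{attempts}}\ \sum_{\text{blocks}}\frac{2\cdot(\text{number of visits of the block to level $j$ in }S)}{Nw_j|U_I|},
\]
where $w_j$ is the weight during the attempt in question.
By Lemma~\ref{lem:exc}(1), each of the at most $Ak$ terms has expectation at most $2|S|/|U_I|$.
\end{proof}

\subsection{Rounding the bodies}

\begin{lemma}\label{lem:round}({\bf Directions for the next body})
Let $1\le h<m$ and $\kappa=8d^2$. Suppose that $V$ is $\kappa$-adapted to each of $C_0,\dots,C_h$.
After one round of Step 2 of Algorithm~\ref{alg:main}, with probability at least $1-\delta/(2m)$, the set $V$ is also $\kappa$-adapted to $C_{h+1}$.
\end{lemma}

\begin{proof}
Write $C=C_h$ and $C'=C_{h+1}$.
Call a closed slab \emph{thin} if its thickness is $\omega_C(u)/(2d)$, where $u$ is its unit normal.
By Lemma~\ref{lem:geom}(1), $|C\setminus\Sigma|\ge|C|/2$ for every thin slab $\Sigma$.
By Proposition~\ref{prop:sweep}(b) with $I=\{h\}$, each sweep satisfies
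\[
\PP(x_{j_h}\in C\setminus\Sigma)\ge\frac{(1-4\theta)(\frac12-4\theta)}{M}\ge\frac1{4M}.
\]
A slab is an intersection of two halfspaces, so the sets $C\setminus\Sigma$ form a family of VC dimension $O(d)$.
Let $\mathcal X$ be the set of the points $x_{j_h}$ of this round that lie in $C$.
By Theorem~\ref{thm:net} and the choice of $n_0$, with probability at least $1-\delta/(2m)$ no thin slab contains $\mathcal X$.
In that case $\mathcal X$ has width at least $\omega_C(u)/(2d)$ in every direction $u$, which means that
\[
C-C\subseteq2d\operatorname{conv}(\mathcal X-\mathcal X).
\]
All of $\mathcal X-\mathcal X$ is added to $V$.
Choose $v_1,\dots,v_d\in\mathcal X-\mathcal X$ with the largest absolute determinant, as in the construction of a barycentric spanner \cite{AwK}, and let $\Pi$ be their parallelepiped.
By Cramer's rule, $\mathcal X-\mathcal X\subseteq\Pi$. Since each $v_l$ lies in $C-C$, we obtain
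\[
d^{-1}\Pi\subseteq C-C\subseteq2d\,\Pi.
\]
Lemma~\ref{lem:geom}(2), applied to $C\cap C'$, gives $C'-C'\subseteq4d(C-C)$ and $C-C\subseteq4d(C'-C')$.
Therefore $(4d^2)^{-1}\Pi\subseteq C'-C'\subseteq8d^2\Pi$.
\end{proof}

\subsection{Proof of Main Result (Theorem~\ref{thm:main})}\label{sec:mainproof}

\begin{proof}
The parallelepiped of the initial set $V$ is $Q-Q$.
So $V$ is $\kappa$-adapted to $C_0=Q$ and, by Lemma~\ref{lem:geom}(2), to $C_1$.
Directions are never removed. By Lemma~\ref{lem:round} and induction, with probability at least $1-\delta/2$ the final set $V$ is $\kappa$-adapted to every $C_i$.

Condition on such a set, and apply Proposition~\ref{prop:sweep} to the last sweep with $I=\{i:j_i=J\}$.
Here $1\le q\le m$, so $4q\theta\le\delta/8$. Parts (a)--(c) follow.

Throughout the algorithm, $\#V\le d+m(J+1)n_0^2$, and there are at most $mn_0$ sweeps.
By \eqref{eq:cost}, the running time is $Mn_0^3\poly(d,m,J,1/\delta)$, which is the stated bound.

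Finally, suppose that every $C_i$ contains a ball of radius $r_0$. Then
\[
\frac{r_0}{\sqrt dR}(Q-Q)\subseteq B(0,2r_0)\subseteq C_i-C_i\subseteq Q-Q.
\]
So the initial set $V$ is already $\kappa$-adapted to every $C_i$ for $\kappa=\sqrt dR/r_0$.
One sweep with $\#V=d$ suffices, and \eqref{eq:cost} is linear in $M$.
\end{proof}

\subsection{Proofs of the corollaries}\label{sec:cors}

Let $\lambda=1-\frac1{2d}$, so that $\lambda^d\ge\frac12$.
Let $a_0$ and $a_1$ be the least nonnegative integers with $\lambda^{-a_0}\ge\sqrt dR/r$ and $\eps\lambda^{-a_1}\ge3\Fmax$.
For Corollaries~\ref{cor:opt} and~\ref{cor:random} the levels are, in order,
\[
Q\cap\lambda^{-a}\K\quad(a=a_0,\dots,0),
\qquad\text{and then}\qquad
\{\hat F\le\eps\lambda^{-a}\}\quad(a=a_1,\dots,0).
\]
The first group leads from $Q$ to $\K$. Its sets are convex and nested, and each contains $\lambda$ times the previous one.
They serve as their own bodies.

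\begin{proof}[Proof of Corollary~\ref{cor:opt}]
For the level $\{\hat F\le t\}$ take the body $\{F\le t\}$. The first of these bodies is $\K$.
They are nested, and by \eqref{eq:growth} each has at least half the volume of the previous one.
So we have an $(M,\eta)$-passage with destination $U=\{F\le\eps\}$.
Theorem~\ref{thm:main}(a) gives the first bound. Part (b) with $S=U$ gives $\PP(\hat x\in U)\ge(1-\delta)^2/M\ge1/(2M)$.
For the last claim, every body contains $x^\star+\frac{\eps}{\Fmax}(\K-x^\star)$, and hence a ball of radius $r\eps/\Fmax$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Put $v(t)=|\{F\le t\}|$ and $p(u)=4e^{-u^2/(32\gamma^2)}$. Let $t\ge\eps$ and $u>0$.
For fixed $x$, with probability at least $1-p(u)$ we have $|\psi(x)|\le u/2$ and $|\varphi(x)|\le tu/4$.
We have $e^{u/2}-u/4>1$ for all $u>0$, and $e^{-u/2}+u/4\le1$ for $u\le1$. Therefore
\begin{align}
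F(x)\ge te^{u}\quad&\Longrightarrow\quad\PP(\hat F(x)\le t)\le p(u),\label{eq:in}\\
F(x)\le te^{-u}\text{ and }u\le1\quad&\Longrightarrow\quad\PP(\hat F(x)>t)\le p(u).\label{eq:out}
\end{align}
For $u\ge0$, cut $\{F>te^u\}$ into shells at the values $te^{u+a/d}$, $a=0,1,\dots$.
By \eqref{eq:growth}, \eqref{eq:in} and the inequality $s^2/(64\gamma^2)\ge2ds-64\gamma^2d^2$,
\begin{equation}\label{eq:junk}
\E\big|\{\hat F\le t,\ F>te^u\}\big|
\le v(t)\sum_{a\ge0}p\Big(u+\frac ad\Big)e^{du+a+1}
\le18\,v(t)\exp\Big(64\gamma^2d^2-\frac{u^2}{64\gamma^2}\Big).
\end{equation}

Let $\eta$ be the right side of \eqref{eq:eta} with $\kappa=8d^2$, let $\tau=\ln\frac{4J}{\eta\delta}$, and let $u_0=\gamma\sqrt{32\tau}$.
Then $p(u_0)=\eta\delta/J$, and $u_0\le1$ if $c$ is small enough.
For the level $\{\hat F\le t\}$ take the body $\{F\le te^{-u_0}\}$.
The first such body is $\K$, and the overlaps are as in the previous proof.

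By \eqref{eq:out} and Markov's inequality, with probability at least $1-\delta$ every body has at most an $\eta$ fraction of its volume outside its level.
By \eqref{eq:junk} with $u=0$, with probability at least $1-\delta$ every level $\{\hat F\le t\}$ has volume at most $19(J/\delta)e^{64\gamma^2d^2}v(t)$.
Finally, $v(t)/v(te^{-u_0})\le e^{du_0}\le e^{8\gamma^2d^2+\tau}$.
So with probability at least $1-2\delta$ over the noise, the bodies form an $(M,\eta)$-passage with
\[
M=19(J/\delta)\,e^{\tau+72\gamma^2d^2}.
\]
We run Algorithm~\ref{alg:main} with this $M$, which gives the stated running time.

Let $S=\{\hat F\le\eps,\ F>e\eps\}$. The destination satisfies $|U|\ge e^{-d}v(\eps)$. By \eqref{eq:junk} with $u=1$,
\[
2Ak\,\frac{\E|S|}{|U|}\le36Ak\exp\Big(d+64\gamma^2d^2-\frac1{64\gamma^2}\Big)\le\delta.
\]
The last step holds for small $c$, because $\gamma^2d^2\le c^2d$ and $\ln(Ak)=O(\ln(J/\delta))$.
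Apply Theorem~\ref{thm:main}(a) and (c) for each realization of the noise for which the bodies form a passage, and average.
This gives $\hat x\in L_J\setminus S$ with probability at least $1-5\delta$. Such a point has $F(\hat x)\le e\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gibbs}]
We may assume $\Fmax\ge1$. Let $d'=\lceil2\Fmax^2/\delta\rceil$. For $f:\K\to[0,\Fmax]$ define
\[
\Gamma(f)=\big\{(x,y)\in\K\times\R^{d'}:\ \|y\|_\infty\le R\,(1-f(x)/d')\big\}.
\]
This is a convex body if $f$ is continuous and convex.
Its fiber over $x$ has normalized volume $(1-f(x)/d')^{d'}$, which lies in $[(1-\delta)e^{-f(x)},e^{-f(x)}]$.

Take as levels the first group above, multiplied by $[-R,R]^{d'}$, followed by the sets $\Gamma(\xi\hat F)$ for $\xi=a/\lceil\Fmax\rceil$, $a=1,\dots,\lceil\Fmax\rceil$.
For the latter take the bodies $\Gamma(\xi F)\subseteq\Gamma(\xi\hat F)$.
They are nested, and each has at least $(1-\delta)/e\ge1/4$ times the volume of the previous one.
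So we have a $(2M,0)$-passage in dimension $d+d'$, with $|U|\ge(1-\delta)Z(1)$ and $|L_J|\le\hat Z(1)$.
Theorem~\ref{thm:main}(a) gives the estimate.
The $x$-marginal of the uniform distribution on $\Gamma(\hat F)$ is within distance $\delta$ of $e^{-\hat F}/\hat Z(1)$, so \eqref{eq:tv} gives the sample.
\end{proof}

\subsection{Proof of the lower bounds (Theorem~\ref{thm:lower})}

\begin{proof}
In each part we give a family of oracles that equal one fixed function outside pairwise disjoint sets, one set for each oracle. Each set contains all solutions for its oracle.
Fix the randomness of the algorithm and run it on the fixed function.
Its queries and its output meet at most $T+1$ of the sets, and it fails on every other oracle.
So it suffices to give families of sizes $2^p$ and $\binom dp$.

(i) Let $\K=[0,1]^d$. For $a\in\{0,1\}^p$ let $F_a(x)=2\max_{i\le p}|x_i-a_i|$ and $\hat F_a=\min(F_a,1)$.
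For $t<1$ the two functions have the same sublevel sets. For $t\ge1$ we have $\vol\{F_a\le t\}\ge2^{-p}$.
So $\hat F_a$ is a $(2^p,0)$-oracle. It equals $1$ outside $\{F_a<1\}$, and these sets are disjoint.

(ii) Let $\K=[0,2]^d$. For $I\subseteq\{1,\dots,d\}$ of size $p$, let
\[
F_I(x)=\max\Big(\max_{i\notin I}x_i,\ \max_{i\in I}\frac{2-x_i}2\Big),\qquad
G_I(x)=\max\Big(\max_{i\notin I}x_i,\ \max_{i\in I}(2-x_i)\Big).
\]
The sets $\{G_I<1\}$ are disjoint.
Let $\hat F_I=G_I$ on $\{G_I<1\}$, and let $\hat F_I(x)=\max(1,\|x\|_\infty)$ elsewhere.
Then $\hat F_I\ge F_I$, so we may take $M=1$.
For $0<t\le2$ we have $\vol\{F_I\le t\}\le2^pt^d$.
The subset $\{\hat F_I\le t\}$ contains a cube of side $t$, namely $\{G_I\le t\}$ if $t<1$ and $[0,t]^d$ otherwise.
For $t>2$ both sublevel sets equal $\K$.
Hence $\hat F_I$ is a $(1,1-2^{-p})$-oracle for $F_I$.
\end{proof}

\end{document}
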